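\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Components of spaces of representations and opposite extensions}
\author{Claude}
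\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Gothen's theorem on representations of a
  surface group of genus $g\geq 2$ in $\SP(4,\R)$ and $\SU(2,2)$.  The
  representations with characteristic number $d=0$ form a connected
  space.  For $d=\pm(2g-2)$ there are $3\cdot 2^{2g}+2g-4$ components
  in the case of $\SP(4,\R)$ and $2^{2g}$ in the case of $\SU(2,2)$;
  the last number is a known correction to the original statement.  We
  work with Higgs bundles, but replace Morse theory by an induction on
  the degree of a destabilizing line bundle.
\end{abstract}

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq 2$, and let $G$
be $\SP(4,\R)$ or $\SU(2,2)$.  The conjugacy classes of reductive
representations of $\pi_1(\Sigma)$ in $G$ form a space
\[
  \M_G=\Hom(\pi_1(\Sigma),G)^{+}/G .
\]
The study of the components of such spaces began with Goldman
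\cite{goldman} and Hitchin \cite{hitchin,hitchinlie}, and our two
groups were first treated by Gothen \cite{gothen}.

Since $\pi_1(G)\cong\Z$, a representation has a locally constant
characteristic number $d\in\Z$, which satisfies $|d|\leq 2g-2$.  Let
$\M_d\subseteq\M_G$ be the corresponding level set.  We shall prove the
following.

\begin{thm*}
  For both groups, $\M_0$ is connected.  Each of the spaces
  $\M_{\pm(2g-2)}$ has $3\cdot 2^{2g}+2g-4$ connected components if
  $G=\SP(4,\R)$, and $2^{2g}$ connected components if $G=\SU(2,2)$.
\end{thm*}

This is the main theorem of \cite{gothen}, with one necessary change.
It is asserted there that $\M_{\pm(2g-2)}$ is connected for $\SU(2,2)$,
and that assertion is false: the argument treats a certain determinant
line bundle as fixed when only its square is.  The correct number
$2^{2g}$ appears in Bradlow, Garc\'{\i}a-Prada and Gothen \cite{bgg}.
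Connectedness holds once the determinant is fixed, and also after
projection to $\mathrm{PU}(2,2)$, and we prove both of these statements
too (Theorem~\ref{thm:su} and Remark~\ref{rem:pu}).

The proof in \cite{gothen}, like its extensions to higher rank
\cite{bgg,ggm}, classifies the local minima of Hitchin's function
$\|\Phi\|^2$ on a moduli space of Higgs bundles.  This takes a
properness theorem, a computation of Morse indices, and a separate
study of the singular points.  The count for $\SP(4,\R)$ is then
completed with Prym varieties and the mod~$2$ index theorem.  For
$\SP(4,\R)$ and $d=2g-2$ there are two other approaches.  Baraglia and
Schaposnik \cite{bs} compute the monodromy of a Hitchin fibration, and
Alessandrini and Collier \cite{ac} parametrize every component, again
using Prym varieties.

Our proof needs none of these tools.  Beyond standard facts about
bundles on a Riemann surface, it uses only the description of $\M_G$ as
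a moduli space of Higgs bundles.  We minimize an integer $\ell$ which
measures the instability of the underlying vector bundles.  If $V$ is a
destabilizing extension $0\to L\to V\to M\to 0$, we let it split,
keeping the leading terms of the Higgs field, and then deform it to a
non-split extension $0\to M\to \widetilde V\to L\to 0$.  This lowers
$\ell$, and both steps are given by formulas polynomial in one
parameter.  The procedure fails only for $\SP(4,\R)$ with $|d|=2g-2$.
There $\ell$ is a topological invariant, and the components can be read
off directly.

Several of the ideas have earlier sources.  Simpson
\cite[II, \S11]{simpson} uses extensions to move away from fixed points
of the $\C^*$-action, and Gothen \cite[Proposition~4.3]{gothen} uses
them to exclude certain reducible minima.  Closest to our induction is
the work of Bradlow, Garc\'{\i}a-Prada, Gothen and Heinloth
\cite[\S4]{bggh}, who lower the Harder--Narasimhan type of a
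holomorphic chain by an opposite extension, within one S-equivalence
class.  Markman and Xia \cite{mx} treat $\mathrm{PU}(p,p)$ with large
Toledo invariant by algebraic deformations.  Joining two holomorphic
structures by a line is classical \cite{ab,ramanathan}.  The invariants
in Section~\ref{sec:sp} and the covering space $P$ used there are
Gothen's; see also \cite{ac,bgg2} for the explicit Higgs bundles in
that section.

Section~\ref{sec:higgs} states the facts about Higgs bundles that we
assume.  Section~\ref{sec:mw} examines equality in the Milnor--Wood
inequality.  The induction is carried out in Section~\ref{sec:minima},
and the components are counted in Section~\ref{sec:count}.

\section{Higgs bundles and their moduli spaces}
\label{sec:higgs}

\subsection{Higgs bundles}

We write $K$ for the canonical bundle of $\Sigma$ and omit the sign
$\otimes$ when tensoring with a line bundle.  A \emph{$G$-Higgs bundle}
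$\bE=(V,V',b,c)$ consists of holomorphic vector bundles $V,V'$ of rank
two and holomorphic maps
\[
  b\colon V'\to VK,\qquad c\colon V\to V'K .
\]
For $\SU(2,2)$ we require $\det V\det V'\cong\calo$.  For $\SP(4,\R)$
we require that $V'=V^*$ and that $b$ and $c$ be symmetric.  Put
\[
  d=\deg V=-\deg V',\qquad E=V\oplus V',\qquad
  \Phi=\begin{pmatrix}0&b\\c&0\end{pmatrix}.
\]
A subbundle $F\subseteq E$ is \emph{invariant} if
$\Phi(F)\subseteq FK$.  A pair $(E,\Phi)$ of degree zero and any rank
is \emph{semistable} if all invariant subbundles have degree $\leq 0$,
and \emph{stable} if all proper non-zero ones have degree $<0$.  It is
\emph{polystable} if it is a direct sum of stable pairs of degree zero.
We apply the same words to $\bE$.

Suppose that $E=N_1\oplus\dots\oplus N_k$ is a sum of line bundles, of
total degree zero, and that $\Phi$ consists of non-zero maps
$N_i\to N_{i+1}K$.  We call this a \emph{chain} and write
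$N_1\to\dots\to N_k$.  Generically $\Phi$ is a single Jordan block, so
the only invariant subbundles are the $N_{j+1}\oplus\dots\oplus N_k$.
Hence the chain is stable if
\begin{equation}\label{eq:chain}
  \deg(N_1\oplus\dots\oplus N_j)>0\qquad\text{for }0<j<k.
\end{equation}
We also need the following standard test.

\begin{lemma}\label{lem:test}
  If $\bE$ is not semistable, there are subbundles $U\subseteq V$ and
  $U'\subseteq V'$ such that $U\oplus U'$ is invariant and has positive
  degree.
\end{lemma}

\begin{proof}
  The automorphism $\diag(1,-1)$ of $V\oplus V'$ anticommutes with
  $\Phi$, so it permutes the invariant subbundles.  The maximal
  destabilizing one is unique, hence is preserved, and is therefore the
  sum of its intersections with $V$ and $V'$.
\end{proof}

\subsection{Connected components and families}

The next theorem combines the non-abelian Hodge correspondence
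\cite{corlette,donaldson,hitchin,simpson} with the existence of a
coarse moduli space of semistable Higgs bundles \cite{schmitt,simpson}.
Accounts for our groups are given in \cite[\S\S2--3]{bgg} and
\cite[\S\S2--3]{ggm}.

\begin{thm}\label{thm:nah}
  \begin{enumerate}
  \item[(i)] $\M_d$ is homeomorphic to the space of isomorphism classes
    of polystable $G$-Higgs bundles with $\deg V=d$.  The topology on
    the latter is the quotient of the $C^\infty$ topology on the data
    $(\dbar_V,\dbar_{V'},b,c)$ on fixed smooth bundles.
  \item[(ii)] Every semistable $G$-Higgs bundle determines a point of
    $\M_d$, that of its associated polystable object.  In a holomorphic
    family parametrized by a complex manifold, the members which are
    not semistable form a closed analytic subset, and the complement of
    this subset maps continuously to $\M_d$.
  \end{enumerate}
\end{thm}

Part (ii) is often stated for algebraic families.  The holomorphic
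version follows because a holomorphic family is locally the pull-back
of an algebraic one (cf.\ \cite[I, \S5]{simpson}).

For semistable $\bE_0$ and $\bE_1$, write $\bE_0\sim\bE_1$ if their
points lie in the same component of $\M_d$.  Removing a proper analytic
subset does not disconnect a connected complex manifold, so (ii) has
the following consequence.  All our deformations rely on it.

\begin{lemma}\label{lem:line}
  Any two semistable members of a holomorphic family over a connected
  complex manifold are related by $\sim$.  In particular, this holds
  when $(\dbar_V,\dbar_{V'},b,c)$ depends polynomially on $t\in\C$.
  \qed
\end{lemma}

The \emph{exchange} $(V,V',b,c)\mapsto(V',V,c,b)$ is a homeomorphism
$\M_d\to\M_{-d}$, so from now on we take $d\geq 0$.

\section{The Milnor--Wood inequality}
\label{sec:mw}

The first half of the next proposition is proved by the usual kernel
and image argument, as in \cite[\S3]{gothen}.

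\begin{prop}\label{prop:mw}
  If $\bE$ is semistable then $d\leq 2g-2$, and in case of equality $c$
  is an isomorphism.  Conversely, if $c$ is an isomorphism and $V$ is a
  semistable vector bundle, then $\bE$ is semistable for every $b$.
\end{prop}

\begin{proof}
  Let $\bE$ be semistable with $d>g-1$.  Then $V$ is not invariant, so
  $c\neq0$.  Suppose that $c$ has generic rank one, with kernel $U$ and
  with image in $U'K$ for a line subbundle $U'\subset V'$.  Both $U$
  and $V\oplus U'$ are invariant, so $\deg U\leq0$ and
  $\deg U'\leq -d$.  The non-zero map $V/U\to U'K$ now gives
  $d\leq -d+2g-2$, a contradiction.  Thus $\det c$ is a non-zero
  section of a line bundle of degree $4g-4-2d$, which proves the first
  assertion.

  For the converse, $V$ and $V'\cong VK^{-1}$ are semistable of slopes
  $g-1$ and $1-g$.  If $U\oplus U'$ is invariant then
  $\rk U\leq\rk U'$, and so
  $\deg(U\oplus U')\leq(g-1)(\rk U-\rk U')\leq0$.  Now apply
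  Lemma~\ref{lem:test}.
\end{proof}

\section{Minima of $\ell$}
\label{sec:minima}

In this section $d$ is $0$ or $2g-2$.  If the vector bundle $V$ is
unstable (that is, not semistable), it has a unique line subbundle $L$
of degree greater than $\frac12\deg V$.  We then put
\[
  M=V/L,\qquad \ell(V)=\deg L-\tfrac12\deg V .
\]
If $V$ is semistable we put $\ell(V)=0$.  Define $L'$, $M'$ and
$\ell(V')$ in the same way, and let
\[
  \ell(\bE)=\ell(V)+\ell(V')\in\Z_{\geq0}.
\]

Whenever $V$ or $V'$ is unstable we fix a smooth splitting
$V=L\oplus M$ or $V'=L'\oplus M'$.  For $\SP(4,\R)$ we have $L'=M^{-1}$
and $M'=L^{-1}$, and we take the two splittings to be dual.  If both
bundles are unstable, then $\dbar_V$, $\dbar_{V'}$, $b=(b_{ij})$ and
$c=(c_{ij})$ become $2\times2$ matrices, the first two of them upper
triangular.  Let $g_t$ be the gauge transformation
$\diag(t,t^{-1})$ on both $V$ and $V'$.  It respects determinants and
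duality.  It multiplies the $(1,2)$ entry of each matrix by $t^2$ and
the $(2,1)$ entry by $t^{-2}$.

\begin{lemma}\label{lem:chain}
  Let $\bE$ be semistable, with $V$ and $V'$ unstable and
  $c(L)\subseteq L'K$.  Then
  \begin{equation}\label{eq:four}
    \bE_0\colon\qquad
    L\xrightarrow{c_{11}}L'\xrightarrow{b_{21}}M
    \xrightarrow{c_{22}}M'
  \end{equation}
  is a stable chain, and $\bE\sim\bE_0$.  The hypotheses hold for every
  semistable $\bE$ with $d=2g-2$ and $\ell(\bE)>0$.
\end{lemma}

\begin{proof}
  The subbundles $L$, $L\oplus L'$ and $V\oplus L'$ of $E$ have
  positive degree, so none of them is invariant.  As $c_{21}=0$, this
  says that $c_{11}$, $b_{21}$ and $c_{22}$, respectively, are
  non-zero.  The same three degrees appear in \eqref{eq:chain}, so
  $\bE_0$ is stable.

  Apply $g_t$ to $(V,V',t^2b,c)$.  Since $c_{21}=0$, the result is
  polynomial in $t$.  It equals $\bE$ at $t=1$ and $\bE_0$ at $t=0$.

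  Finally, if $d=2g-2$ then $c$ is an isomorphism.  So $V$ is unstable
  exactly when $V'$ is, and then $c(L)=L'K$ by uniqueness.
\end{proof}

\begin{prop}\label{prop:descent}
  Suppose that $d=0$, or that $G=\SU(2,2)$ and $d=2g-2$.  Then every
  semistable $\bE$ is related by $\sim$ to one in which $V$ and $V'$
  are semistable vector bundles.
\end{prop}

\begin{proof}
  Assume that $\ell=\ell(\bE)>0$.  By induction it is enough to lower
  $\ell$.

  \medskip\noindent\textbf{Splitting the extension.}
  We first degenerate $\bE$ to a semistable Higgs bundle $\bE_0$, whose
  fields we call $b_0$ and $c_0$.  When $d=0$ we are free to use the
  exchange, which preserves $\ell$ and $\sim$.

  \emph{1st case: $V$ and $V'$ are unstable, and $c(L)\subseteq L'K$ or
  $b(L')\subseteq LK$.}  If $d=2g-2$ we are in this case and the first
  inclusion holds.  If $d=0$ we arrange the first inclusion by an
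  exchange.  Let $\bE_0$ be the chain \eqref{eq:four}.

  \emph{2nd case: $G=\SP(4,\R)$, $d=0$, and the 1st case does not
  apply.}  Here $V$ and $V'$ are unstable and $b_{21},c_{21}\neq0$.
  Apply $g_t$ to $(V,V',t^2b,t^2c)$.  The result is polynomial in $t$,
  and its value $\bE_0$ at $t=0$ is the sum of the two stable chains
  \[
    L\xrightarrow{c_{21}}L^{-1},\qquad M^{-1}\xrightarrow{b_{21}}M .
  \]

  \emph{3rd case: $G=\SU(2,2)$, $d=0$, and the 1st case does not
  apply.}  After an exchange, $\ell(V)\geq\ell(V')$.  Apply
  $\diag(t,t^{-1})$ on $V$, and the identity on $V'$, to
  $(V,V',tb,tc)$.  The result is again polynomial in $t$.  At $t=0$ it
  is $\bE_0=(L\oplus M,V',b_0,c_0)$, where $b_0\colon V'\to MK$ is
  induced by $b$, and $c_0$ equals $c$ on $L$ and vanishes on $M$.  To
  see that $\bE_0$ is semistable, let $U\oplus U'$ be invariant in
  $\bE_0$, as in Lemma~\ref{lem:test}.
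  \begin{itemize}
  \item If $U=L$, then $c(L)\subseteq U'K$ and $b_0(U')=0$.  So
    $L\oplus U'$ is invariant in $\bE$ too, and has degree $\leq0$.
  \item If $U$ is any other line subbundle, it maps non-trivially to
    $M$.  So $\deg U\leq-\ell(V)$, while
    $\deg U'\leq\ell(V')\leq\ell(V)$.
  \item If $U=0$ or $U=L\oplus M$, then $U\oplus U'$ can have positive
    degree only if $V'$ is unstable and $U'=L'$.  Invariance would then
    give $b(L')\subseteq LK$ or $c(L)\subseteq L'K$, respectively,
    putting us in the 1st case.
  \end{itemize}
  Thus $\bE\sim\bE_0$ in all three cases.

  \medskip\noindent\textbf{Reversing the extension.}
  Consider smooth forms
  \[
    \eta\in\Omega^{0,1}(L^{-1}M),\qquad
    \eta'\in\Omega^{0,1}(L'^{-1}M'),\qquad
    \gamma\in\Omega^0(L^{-1}M'K),
  \]
  viewed as strictly lower triangular matrices.  For $\SP(4,\R)$ we
  take $\eta'$ to be minus the transpose of $\eta$, and $\gamma$ is
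  automatically symmetric.  In the 3rd case we use $\eta$ alone,
  setting $\eta'=0$ and $\gamma=0$.  For $s\in\C$, modify $\bE_0$ by
  adding $s\eta$, $s\eta'$ and $s\gamma$ to its two $\dbar$-operators
  and to $c_0$, respectively.  The products $\eta b_0$, $b_0\eta'$,
  $\eta'\gamma$ and $\gamma\eta$ all vanish.  Hence we obtain a
  $G$-Higgs bundle $\widetilde\bE_s$ for every $s$, provided that
  \begin{equation}\label{eq:linear}
    \dbar\gamma=c_0\eta-\eta'c_0 .
  \end{equation}

  We claim that \eqref{eq:linear} has a solution whose Dolbeault
  classes $([\eta],[\eta'])$ are not both zero.  By Riemann--Roch,
  $h^1(L^{-1}M)=2\ell(V)+g-1>0$.  This settles the 2nd and 3rd cases,
  where the right hand side of \eqref{eq:linear} is zero.  In the 1st
  case the available pairs $([\eta],[\eta'])$ form a vector space of
  dimension
  \[
    2\ell+2g-2\quad\text{for }\SU(2,2),\qquad
    \ell+g-1\quad\text{for }\SP(4,\R).
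  \]
  The obstruction to finding $\gamma$ depends linearly on this pair and
  lies in $H^1(L^{-1}M'K)\cong H^0(LM'^{-1})^*$.  On a curve of
  positive genus, a line bundle of degree $n>0$ has at most $n$
  independent sections.  So the obstruction space has dimension at most
  $\deg(LM'^{-1})=\ell+d$.  By our hypothesis on $G$ and $d$ this is
  smaller than the dimension displayed above, and the claim follows.

  Since $\widetilde\bE_0=\bE_0$ is semistable, so is $\widetilde\bE_s$
  for small $s\neq0$, and $\widetilde\bE_s\sim\bE$.  Its first vector
  bundle is the extension
  \[
    0\to M\to\widetilde V\to L\to0
  \]
  with class $s[\eta]$.  If $[\eta]=0$ then
  $\ell(\widetilde V)=\ell(V)$.  If $[\eta]\neq0$, every line subbundle
  other than $M$ maps to $L$ by a non-zero map which is not an
  isomorphism.  All line subbundles then have degree less than
  $\deg L$, so $\ell(\widetilde V)<\ell(V)$.  The same applies to the
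  second bundle (which is unchanged in the 3rd case).  Therefore
  $\ell(\widetilde\bE_s)<\ell$.
\end{proof}

\section{Connected components}
\label{sec:count}

\subsection{Components of $\M_{\SU(2,2)}$}
\label{sec:su}

\begin{thm}\label{thm:su}
  Let $G=\SU(2,2)$.  Then $\M_0$ is connected, and $\bE\mapsto\det V$
  induces a bijection from the set of components of $\M_{2g-2}$ to the
  set of the $2^{2g}$ square roots of $K^2$.
\end{thm}

\begin{proof}
  Let $d=0$.  By Proposition~\ref{prop:descent} we may assume that $V$
  and $V'$ are semistable.  Scaling $b$ and $c$ then gives
  $\bE\sim(V,V',0,0)$.  Choose smooth trivializations of $V$ and $V'$
  which induce a holomorphic trivialization of $\det V\det V'$, and
  write $\dbar_E=\dbar+\alpha$.  The family $\dbar+t\alpha$ joins
  $(V,V',0,0)$ to the trivial Higgs bundle.  By Lemma~\ref{lem:line},
  $\M_0$ is connected.

  Let $d=2g-2$.  We use $c$ to identify $V'$ with $VK^{-1}$, and the
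  determinant condition becomes $(\det V)^2\cong K^2$.  The map
  $\det V\colon\M_{2g-2}\to\Pic(\Sigma)$ is continuous with finite
  image, hence locally constant.  For each square root $\delta$ of
  $K^2$ choose $N$ with $N^2\cong\delta$, and let $\bE_\delta$ be the
  sum of two copies of the stable chain $N\xrightarrow{1}NK^{-1}$.  The
  $\bE_\delta$ are polystable with $\det V=\delta$, so they lie in
  distinct components.

  It remains to join any semistable $\bE$ to some $\bE_\delta$.  By
  Proposition~\ref{prop:descent} we may assume that $V$ is semistable,
  and by Proposition~\ref{prop:mw} we may then scale $b$ to zero.  Put
  $\delta=\det V$ and choose a smooth isomorphism $V\cong N\oplus N$
  whose determinant is holomorphic.  Every $\dbar$-operator on the line
  through those of $V$ and $N\oplus N$ has determinant $\delta$.  With
  $V'=VK^{-1}$, $b=0$ and $c=1$, this line joins $\bE$ to $\bE_\delta$.
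\end{proof}

\begin{rem}\label{rem:pu}
  The centre of $\SU(2,2)$ is cyclic of order four.  Multiplying a
  representation by a central character tensors $V$ with a line bundle
  $I$ such that $I^4\cong\calo$, and every such $I$ occurs.  This
  multiplies $\det V$ by $I^2$, so these characters permute the
  components of $\M_{2g-2}$ transitively.  Hence the image of
  $\M_{2g-2}$ in $\M_{\mathrm{PU}(2,2)}$ is connected.
\end{rem}

\subsection{Components of $\M_{\SP(4,\R)}$}
\label{sec:sp}

\paragraph{The case $d=0$.}
The first paragraph of the proof of Theorem~\ref{thm:su} applies, with
dual trivializations of $V$ and $V^*$.  Thus $\M_0$ is connected.

\paragraph{The case $d=2g-2$.}
Fix a line bundle $\theta$ with $\theta^2=K$.  If $\bE$ is semistable,
Proposition~\ref{prop:mw} shows that $c$ is a non-degenerate symmetric
form on $V\theta^{-1}$.  We call the isomorphism class of this smooth
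orthogonal bundle the \emph{type} of $\bE$.  Nearby non-degenerate
forms are joined by a segment of non-degenerate forms, so by
Theorem~\ref{thm:nah}(i) the type is locally constant on $\M_{2g-2}$.

Since $\mathrm{O}(2)$ is a maximal compact subgroup of
$\mathrm{O}(2,\C)$, types correspond to real plane bundles.  These are
classified by $u=w_1\in H^1(\Sigma;\Z/2)$ together with the Euler
class, taken up to sign.  The Euler class lies in the second cohomology
with integer coefficients twisted by $u$, which is $\Z$ if $u=0$ and
$\Z/2$ otherwise.

The two isotropic lines in a fibre correspond to the two orientations
of the real plane.  If $u\neq0$, then $V$ has no isotropic line
subbundle, and we put $e=0$.  If $u=0$, then $V$ has exactly two, and
they are holomorphic.  Their degrees are $g-1\pm e$, where $e$ is the
absolute value of the Euler number.  Any holomorphic line subbundle
$U\subset V$ of degree greater than $g-1$ is isotropic, because
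$H^0(U^{-2}K)=0$.  It follows that
\begin{equation}\label{eq:euler}
  \ell(V)=e .
\end{equation}

\begin{thm}\label{thm:sp}
  The components of $\M_{2g-2}\subseteq\M_{\SP(4,\R)}$ are as follows:
  \begin{itemize}
  \item[(i)] $2(2^{2g}-1)+1$ components with $e=0$;
  \item[(ii)] one component for each $e$ with $0<e<2g-2$;
  \item[(iii)] $2^{2g}$ components with $e=2g-2$.
  \end{itemize}
\end{thm}

\begin{proof}[Proof for $e=0$]
  By \eqref{eq:euler} the bundle $V$ is semistable, so
  Proposition~\ref{prop:mw} lets us scale $b$ to zero.  Two such Higgs
  bundles of the same type are given by two $\dbar$-operators on one
  smooth pair $(V,c)$.  The form $c$ is holomorphic for every operator
  on the line through them.  By Lemma~\ref{lem:line}, each type
  therefore contributes at most one component.

  There is one type with $u=0$ and $e=0$, and there are at most two for
  each $u\neq0$.  To see that all of them occur, let $I_x$ be the
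  orthogonal line bundle defined by $x\in H^1(\Sigma;\Z/2)$.  Take the
  orthogonal sum
  \[
    V=\theta I_x\oplus\theta I_{x+u},\qquad b=0 .
  \]
  This Higgs bundle is a sum of two stable chains, so it is polystable.
  It has $e=0$, $w_1=u$ and $w_2=x\cup(x+u)=x\cup u$.  For $u\neq0$,
  Poincar\'e duality shows that $w_2$ takes both values as $x$ varies.
\end{proof}

\begin{proof}[Proof for $e>0$]
  By \eqref{eq:euler} and Lemma~\ref{lem:chain}, $\bE$ is related to
  the chain \eqref{eq:four}, in which $c_{11}$ and its transpose
  $c_{22}$ are isomorphisms.  Thus $M\cong L^{-1}K$, and the chain is
  \[
    \bE(L,\beta)\colon\qquad
    L\xrightarrow{1}LK^{-1}\xrightarrow{\beta}L^{-1}K
    \xrightarrow{1}L^{-1},
  \]
  where $\deg L=g-1+e$ and $0\neq\beta\in H^0(L^{-2}K^3)$.  The divisor
  $D$ of $\beta$ has degree $m=4g-4-2e$, so $e\leq2g-2$.  Conversely,
  by \eqref{eq:chain} every such pair $(L,\beta)$ defines a stable
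  $\SP(4,\R)$-Higgs bundle with invariant $e$.

  Rescaling $\beta$ does not change the component of $\bE(L,\beta)$.
  That component therefore depends only on the point $(L,D)$ of
  \[
    P=\{(L,D)\in\Pic^{g-1+e}(\Sigma)\times S^m\Sigma :
    L^{-2}K^3\cong\calo(D)\}.
  \]
  The space $P$ is the pull-back, under the Abel--Jacobi map
  $S^m\Sigma\to\Pic^m(\Sigma)$, of the connected $2^{2g}$-sheeted
  covering $L\mapsto L^{-2}K^3$.  In particular it is a non-empty
  complex manifold.  Over a small ball in $P$, a Poincar\'e bundle and
  the universal divisor provide a holomorphic family of pairs
  $(L,\beta)$.  So the component of $\bE(L,\beta)$ is a locally
  constant function on $P$.

  If $m>0$, the Abel--Jacobi map is surjective on fundamental groups,
  because this is already true of its restriction to a curve
  $\{p+(m-1)p_0: p\in\Sigma\}$.  Hence $P$ is connected, which
  proves (ii).

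  If $m=0$, then $P$ consists of the $2^{2g}$ square roots $L$ of
  $K^3$.  For any polystable $\bE$ with $e=2g-2$, the bundle $L$ is the
  isotropic subbundle of larger degree.  It varies continuously with
  $(\dbar_V,c)$, and so does its class in $\Pic(\Sigma)$.  Different
  square roots thus belong to different components, which proves (iii).
\end{proof}

The number of components in Theorem~\ref{thm:sp} is
\[
  \bigl(2(2^{2g}-1)+1\bigr)+(2g-3)+2^{2g}=3\cdot2^{2g}+2g-4,
\]
and the proof of the main theorem is complete.

\begin{thebibliography}{99}

\bibitem{ac} D.~Alessandrini and B.~Collier, \emph{The geometry of
  maximal components of the $\mathrm{PSp}(4,\R)$ character variety},
  Geom. Topol. \textbf{23} (2019), 1251--1337.

\bibitem{ab} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations
  over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser.~A
  \textbf{308} (1983), 523--615.

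\bibitem{bs} D.~Baraglia and L.~P. Schaposnik, \emph{Monodromy of rank
  2 twisted Hitchin systems and real character varieties}, Trans. Amer.
  Math. Soc. \textbf{370} (2018), 5491--5534.

\bibitem{bgg} S.~B. Bradlow, O.~Garc\'{\i}a-Prada and P.~B. Gothen,
  \emph{Maximal surface group representations in isometry groups of
  classical Hermitian symmetric spaces}, Geom. Dedicata \textbf{122}
  (2006), 185--213.

\bibitem{bgg2} S.~B. Bradlow, O.~Garc\'{\i}a-Prada and P.~B. Gothen,
  \emph{Deformations of maximal representations in $\SP(4,\R)$},
  Q.~J. Math. \textbf{63} (2012), 795--843.

\bibitem{bggh} S.~B. Bradlow, O.~Garc\'{\i}a-Prada, P.~B. Gothen and
  J.~Heinloth, \emph{Irreducibility of moduli of semistable chains and
  applications to $\mathrm{U}(p,q)$-Higgs bundles}, arXiv:1703.06168.

\bibitem{corlette} K.~Corlette, \emph{Flat $G$-bundles with canonical
  metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

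\bibitem{donaldson} S.~K. Donaldson, \emph{Twisted harmonic maps and
  the self-duality equations}, Proc. London Math. Soc. (3) \textbf{55}
  (1987), 127--131.

\bibitem{ggm} O.~Garc\'{\i}a-Prada, P.~B. Gothen and I.~Mundet i Riera,
  \emph{Higgs bundles and surface group representations in the real
  symplectic group}, J. Topol. \textbf{6} (2013), 64--118.

\bibitem{goldman} W.~M. Goldman, \emph{Topological components of spaces
  of representations}, Invent. Math. \textbf{93} (1988), 557--607.

\bibitem{gothen} P.~B. Gothen, \emph{Components of spaces of
  representations and stable triples}, Topology \textbf{40} (2001),
  823--850.  We refer to the version arXiv:math/9904114 dated November
  1999.

\bibitem{hitchin} N.~J. Hitchin, \emph{The self-duality equations on a
  Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987),
  59--126.

\bibitem{hitchinlie} N.~J. Hitchin, \emph{Lie groups and Teichm\"uller
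  space}, Topology \textbf{31} (1992), 449--473.

\bibitem{mx} E.~Markman and E.~Z. Xia, \emph{The moduli of flat
  $\mathrm{PU}(p,p)$-structures with large Toledo invariants}, Math.~Z.
  \textbf{240} (2002), 95--109.

\bibitem{ramanathan} A.~Ramanathan, \emph{Stable principal bundles on a
  compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem{schmitt} A.~H.~W. Schmitt, \emph{Geometric invariant theory
  and decorated principal bundles}, Zurich Lectures in Advanced
  Mathematics, European Mathematical Society, 2008.

\bibitem{simpson} C.~T. Simpson, \emph{Moduli of representations of the
  fundamental group of a smooth projective variety I, II}, Publ. Math.
  IH\'ES \textbf{79} (1994), 47--129, and \textbf{80} (1994), 5--79.

\end{thebibliography}

\end{document}
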